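\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\tev}{\,\textrm{TeV}}
\newcommand{\gev}{\,\textrm{GeV}}
\newcommand{\treh}{T_{\rm R}}
\newcommand{\td}{T_{\rm D}}
\newcommand{\axino}{{\tilde{a}}}
\newcommand{\gluino}{{\tilde{g}}}
\newcommand{\ma}{m_{\tilde a}}
\newcommand{\my}{\tilde m_Y}
\newcommand{\sv}{\langle\sigma v\rangle}

\begin{document}

\title{Neutralino dark matter from heavy axino decay through axino--bino mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the width of a heavy hadronic axino, as used in studies of
neutralino dark matter, lacks a term of the same loop order. The soft masses of
the heavy Peccei-Quinn squarks generate an axino--bino Dirac mass, which
survives however heavy these squarks are. It opens the decay to a higgsino and a
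Higgs boson at a rate growing as the fourth power of the soft mass. For a TeV
axino and generic soft masses of 100 TeV, the lifetime is shortened by five to
eight orders of magnitude. We obtain the corrected neutralino density, and a
condition under which it equals the thermal value for any axino abundance, so
that no enhanced annihilation cross section is needed. We also find upper bounds
on the axino lifetime and on the dilution of gravitinos which do not depend on
the axino mass.
\end{abstract}

\maketitle

\section{Axino--bino mixing}

In a supersymmetric model with conserved R-parity and a Peccei-Quinn (PQ)
symmetry, freeze-out alone does not fix the density of neutralino dark matter.
The axino $\axino$ is produced abundantly in the early plasma. If it is heavier
than the lightest neutralino $\chi$, every axino ends up as a neutralino, and the
outcome depends on when this happens.

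Choi, Kim, Lee and Seto \cite{CKLS} found that a TeV axino typically decays after
freeze-out. The neutralinos then annihilate again, and the observed density
requires $\sv\gtrsim10^{-8}\gev^{-2}$, well above the thermal value of
$2\times10^{-9}\gev^{-2}$. They also found that the entropy released can dilute
gravitinos. Later work added the $Z$ channel, the axion and the saxion, and solved
the coupled Boltzmann equations \cite{BLRS,BLS,BBL}. Meanwhile, large cross
sections have become constrained by gamma-ray data \cite{FanReece}, and the Higgs
mass has motivated scalars far heavier than the gauginos \cite{Split,Higgs}. For
the hadronic (KSVZ) axino \cite{KSVZ}, these studies take the width from the
supersymmetric anomaly interaction, as do the effective theory treatments
\cite{BCI,HK,Review}. A fast decay to higgsinos is known in the DFSZ model, where
it comes from the $\mu$ term at tree level \cite{DFSZaxino}.

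In this paper we compute a one-loop mixing between the KSVZ axino and the bino,
and its effect on the neutralino density. The operator responsible is the
supersoft operator of Dirac gaugino models \cite{FNW}, whose relation to kinetic
mixing and to messenger loops is known \cite{BG}. It has also been noted that an
axion superfield coupled to two $U(1)$ field strengths gives an operator of this
form \cite{Strip}. To our knowledge, it has not been recognized that the KSVZ
quarks themselves generate it, or that it can control the axino lifetime.

Let $A$ be the canonically normalized axion superfield, with
${\rm Im}\,A=a/\sqrt2$. The heavy vector-like multiplets have the superpotential
\dis{
W=\sum_k M_k\,e^{\sqrt2\,q_kA/f_a}\,Q_k\bar Q_k ,
\label{W}
}
where the $q_k$ are normalized to give the axion coupling
$g_s^2aF\tilde F/32\pi^2f_a$. We let $i$ run over all components of $Q_k$ and
$\bar Q_k$. Component $i$ has hypercharge $y_i$, soft mass squared
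$m_i^2\ll M_i^2$, and the values $q_i$, $M_i$ of its pair. The hypercharge anomaly
coefficient is $C_{aYY}=\sum_iq_iy_i^2$. The minimal model has one color triplet
pair with $q=1$. As in Ref.~\cite{CKLS}, the axino mass $\ma$ is a free parameter.
It is generically of order $m_{3/2}$ in supergravity \cite{CEH}, but can be much
smaller in specific models \cite{ChunLukas}.

The anomaly interaction gives the widths \cite{CKLS,BLRS}
\dis{
\Gamma_g&=\frac{\alpha_s^2}{16\pi^3}\frac{\ma^3}{f_a^2}
\left(1-\frac{m_\gluino^2}{\ma^2}\right)^3,\\
\Gamma_B&=\frac{\alpha_Y^2C_{aYY}^2}{128\pi^3}\frac{\ma^3}{f_a^2},
\label{Gamma0}
}
for the gluino and for a light bino (with $\gamma$ and $Z$ summed), where
$\alpha_Y=g'^2/4\pi$. We call the total width from this interaction $\Gamma_0$.

The same heavy fields also generate ${\cal L}=-m_D\,\axino\tilde B+{\rm h.c.}$ In
the Appendix we find, by two methods,
\dis{
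m_D=\frac{g'}{16\pi^2}\frac{\cal S}{f_a},\qquad
{\cal S}=\sum_iq_i\,y_i\,m_i^2 .
\label{mD}
}
We write $\my\equiv|{\cal S}|^{1/2}$. For one triplet pair,
${\cal S}=3y_Q(m_Q^2-m_{\bar Q}^2)$. In particular, a heavy quark of charge $-1/3$
has $\my^2=|m_Q^2-m_{\bar Q}^2|$ and $C_{aYY}=2/3$.

The heavy masses $M_i$ do not appear in Eq.~(\ref{mD}), so the effect does not
decouple. The operator has dimension three, and its amplitudes grow relative to
those of the dimension-five anomaly interaction as $\my^2/\ma^2$. Finally,
$\axino$ and $\tilde B$ have opposite R-charges. An approximate R-symmetry which
keeps the gauginos and the axino lighter than the scalars therefore does not
suppress $m_D$.

No symmetry of the chiral MSSM exchanges $Q$ and $\bar Q$. In gravity mediation
their soft masses come from independent operators, and $\my$ is generically of the
order of the scalar mass scale $\tilde m$. There are exceptions: ${\cal S}$
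vanishes if $Q$ and $\bar Q$ are degenerate, if they form complete $SU(5)$
multiplets with $SU(5)$-symmetric soft masses, or if all $y_i=0$. In the first two
cases the MSSM scalars still contribute at two loops. At leading logarithm,
\dis{
\delta{\cal S}=-\frac{g'^2C_{aYY}}{8\pi^2}\,S_{\rm MSSM}\ln\frac{M}{\tilde m},
\label{twoloop}
}
where $S_{\rm MSSM}={\rm Tr}(y\,m^2)$ over the MSSM scalars and $M$ is the heavy
mass. For $C_{aYY}=2/3$, $g'^2=0.15$ and $M/\tilde m=10^6$, this alone gives
$\my\simeq0.13\,|S_{\rm MSSM}|^{1/2}$.

Because of $m_D$, the bino field contains the axino mass eigenstate with
coefficient
\dis{
\epsilon=\frac{m_D^*\ma+M_1^*m_D}{\ma^2-|M_1|^2},\qquad
|\epsilon|\ge\frac{|m_D|}{\ma+|M_1|},
\label{eps}
}
where $M_1$ is the bino mass and we take $\ma>0$. The inequality shows that no
choice of phases removes the mixing. The axino thus inherits the bino coupling to
the higgsino and the light Higgs doublet. The resulting width is
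\dis{
\Gamma_H=\kappa\,\frac{\alpha_Y^2}{256\pi^3}\frac{\my^4}{f_a^2\,\ma},
\label{GammaH}
}
where, as derived in the Appendix,

\noindent (i) for $\ma>|\mu|$, with $z=|\mu|/\ma$ and $\phi$ a CP phase,
\dis{
\kappa=\left|\frac{\epsilon\,\ma}{m_D}\right|^2(1-z^2)
\left(1+z^2+2z\sin2\beta\cos\phi\right);
\label{kappa1}
}
\noindent (ii) for $|M_1|,|M_2|\ll\ma\ll|\mu|\sin2\beta$, with $v=174\gev$,
\dis{
\kappa=\frac{(g'^2+3g^2)\sin^22\beta}{2|\mu|^2}
\left(v^2+\frac{\ma^2}{48\pi^2}\right).
\label{kappa2}
}
We neglect $m_Z$ and $m_h$ compared with the energy released. In case (i),
$\kappa\to1$ for $\ma\gg|\mu|,|M_1|$. We concentrate on this case, which includes
the higgsino-like neutralino favored in Ref.~\cite{CKLS}.

The total width is $\Gamma=\Gamma_0+\Gamma_H$. For light final states,
\dis{
\frac{\Gamma_H}{\Gamma_B}=\frac{\kappa}{2C_{aYY}^2}\frac{\my^4}{\ma^4},\qquad
\frac{\Gamma_H}{\Gamma_g}=\kappa\,\frac{m_*^4}{\ma^4},
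\label{ratios}
}
where $m_*\equiv(\alpha_Y/4\alpha_s)^{1/2}\,\my\simeq0.19\,\my$. Here and below we
use $\alpha_Y=0.0105$ and $\alpha_s=0.07$. The new channel overtakes the bino
channel at $\my\simeq\ma$ and the gluino channel at $\my\simeq5\ma$. For
$\ma=1\tev$, $\my=100\tev$ and $C_{aYY}=2/3$, the two ratios are
$1.1\times10^8\kappa$ and $1.4\times10^5\kappa$.

When $\Gamma_H$ dominates, the decay temperature
$\td=(90/\pi^2g_*)^{1/4}\sqrt{\Gamma M_P}$, with $M_P$ the reduced Planck mass, is
\dis{
\td\simeq{}&320\gev\ \kappa^{1/2}\left(\frac{100}{g_*}\right)^{1/4}
\left(\frac{\my}{100\tev}\right)^2\\
&\times\left(\frac{10^{11}\gev}{f_a}\right)\left(\frac{1\tev}{\ma}\right)^{1/2}.
\label{TD}
}
It falls with the axino mass, whereas Eq.~(\ref{Gamma0}) gives
$\td\propto\ma^{3/2}$.

It follows that the lifetime has a maximum. Take $\ma$ well above $m_\gluino$,
$|M_1|$ and $|\mu|$, neglect the running of the couplings, and set $u=\ma/m_*$.
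Then
\dis{
\Gamma\ge\Gamma_g+\Gamma_H=\frac{\alpha_s^2m_*^3}{16\pi^3f_a^2}
\left(u^3+\frac1u\right).
\label{Gammau}
}
The bracket has its minimum $4/3^{3/4}$ at $u^4=1/3$. Hence, for all such axino
masses,
\dis{
\Gamma\ge\Gamma_{\rm min}=
\frac{\alpha_s^{1/2}\alpha_Y^{3/2}}{3^{3/4}\,32\pi^3}\frac{\my^3}{f_a^2},
\label{Gammamin}
}
and, for $g_*=100$,
\dis{
\td\ge T_{\rm min}\simeq96\gev\left(\frac{\my}{100\tev}\right)^{3/2}
\left(\frac{10^{11}\gev}{f_a}\right).
\label{Tmin}
}

\section{Neutralino abundance}

Let $Y_\chi$ be the number of R-odd MSSM particles per entropy, and let $Y_\axino$
be the axino yield in excess of its equilibrium value. When entropy is conserved,
\dis{
\frac{dY_\chi}{dt}&=-\sv s\,(Y_\chi^2-Y_{eq}^2)+\Gamma Y_\axino,\\
\frac{dY_\axino}{dt}&=-\Gamma Y_\axino ,
\label{Boltzmann}
}
where $s$ is the entropy density and $\sv$ includes coannihilations. We assume
$\ma\ge2m_\chi$. The equilibrium axino population is then smaller than $Y_{eq}$ by
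a factor of order $e^{-m_\chi/T}$ or less, and we drop it. Without the source term,
neutralinos freeze out at $T_{fr}\simeq m_\chi/25$.

\subsection{Case of late decay}

For $\td<T_{fr}$ and enough axinos to restart annihilation, Ref.~\cite{CKLS}
obtained $Y_\chi\simeq H/(\sv s)$ at $T=\td$, or
\dis{
\Omega_\chi h^2\simeq{}&0.14\left(\frac{90}{\pi^2g_*}\right)^{1/2}
\left(\frac{m_\chi}{100\gev}\right)\\
&\times\left(\frac{10^{-8}\gev^{-2}}{\sv}\right)\left(\frac{2\gev}{\td}\right).
\label{OmegaOld}
}
This holds for any decay channel. Its prefactor comes from the sudden decay
approximation and is reliable only to a factor of a few; gradual decay is treated
in Refs.~\cite{BLS,CEHK}. At fixed $g_*$, the mixing multiplies the density by
$(1+\Gamma_H/\Gamma_0)^{-1/2}$. For $\Gamma_H\gg\Gamma_0$, Eq.~(\ref{TD}) gives
\dis{
\Omega_\chi h^2\simeq{}&\frac{0.028}{\sqrt\kappa}\left(\frac{80}{g_*}\right)^{1/4}
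\left(\frac{m_\chi}{100\gev}\right)\\
&\times\left(\frac{10^{-8}\gev^{-2}}{\sv}\right)
\left(\frac{f_a}{10^{11}\gev}\right)\\
&\times\left(\frac{\ma}{1\tev}\right)^{1/2}\left(\frac{10\tev}{\my}\right)^2 .
\label{OmegaNew}
}
The density now scales as $f_a\ma^{1/2}/\my^2$ instead of $f_a/\ma^{3/2}$.

Table~\ref{tab} evaluates these formulae for an axino below the gluino threshold.
The first row is the result without mixing. At $\my=10\tev$ the required cross
section is already smaller by a factor of about 160.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\my$ [TeV] & $\tau_\axino$ [s] & $g_*$ & $\td$ [GeV] & $\sv$ [GeV$^{-2}$] & $r$\\
\hline
0   & $5.3\times10^{-4}$  & 15  & 0.048 & $1.1\times10^{-6}$ & 55\\
3   & $5.8\times10^{-6}$  & 50  & 0.34  & $8.8\times10^{-8}$ & 7.8\\
10  & $4.7\times10^{-8}$  & 80  & 3.4   & $7.0\times10^{-9}$ & $<1$\\
100 & $4.7\times10^{-12}$ & 100 & 320   & thermal            & $<1$\\
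\end{tabular}
\end{ruledtabular}
\caption{The axino lifetime, the decay temperature, the cross section giving
$\Omega_\chi h^2=0.12$, and the parameter $r$ of Eq.~(\ref{r}) for
$Y_\axino=0.002$. We use $f_a=10^{11}\gev$, $\ma=1\tev$, $m_\chi=300\gev$,
$C_{aYY}=2/3$, $\kappa=1$ and $\Gamma=\Gamma_B+\Gamma_H$. The axino does not
dominate the universe for $r<1$.}
\label{tab}
\end{table}

\subsection{Case of early decay}

The condition $\td>T_{fr}$ does not by itself guarantee the thermal density. The
axino yield can exceed the dark matter yield by nine orders of magnitude, so the
tail of the exponential decay matters. We now show that
\dis{
\td\ge m_\chi/2
\label{early}
}
is sufficient, for any temperature dependence of $\sv$.

We start at $x\equiv m_\chi/T=8$. There the axinos are nonrelativistic, and
Eq.~(\ref{early}) gives $\Gamma/H\gtrsim16$. Any period of axino domination is thus
over, and Eq.~(\ref{Boltzmann}) applies with radiation domination. Let $Y_0$ be the
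solution without axinos, and let $\delta=Y_\chi-Y_0\ge0$. Then
\dis{
\dot\delta&=-\sv s\,(Y_\chi+Y_0)\,\delta+\Gamma Y_\axino\\
&\le-2\sv s\,Y_0\,\delta+\Gamma Y_\axino,\\
\dot Y_0&\ge-\sv s\,Y_0^2 .
}
Since $Y_{eq}$ decreases with time, $Y_0\ge Y_{eq}$. Combining these relations, the
cross section cancels:
\dis{
\frac{d}{dt}\left(\frac{\delta}{Y_0^2}\right)\le\frac{\Gamma Y_\axino}{Y_0^2}
\le\frac{\Gamma Y_\axino}{Y_{eq}^2}.
\label{compare}
}

We bound the right-hand side using $g_*\le110$ in this epoch. First,
$Y_{eq}\ge c\,x^{3/2}e^{-x}$ with
$c=(45/\pi^2)(2\pi)^{-3/2}/110\simeq2.6\times10^{-3}$. Second, $\delta+Y_\axino$ at
$x=8$ cannot exceed the relativistic equilibrium yield of the axino. This is
$0.42/g_*$ at decoupling, and hence at most $Y_m=4\times10^{-3}$. Third,
$\Gamma/H\ge x^2/4$, so an axino present at $x=8$ survives to $x$ with probability
at most $e^{-(x^2-64)/8}$.

The weight $e^{2x}/x^3$ increases with $x$. The largest excess therefore arises if
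all of $Y_m$ is in axinos at $x=8$ and they decay as slowly as allowed. Integrating
Eq.~(\ref{compare}) and putting $x=8+w$,
\dis{
\left.\frac{\delta}{Y_0^2}\right|_{\infty}
&\le\frac{Y_m}{c^2}\int_8^\infty\frac{dx}{4x^2}\,e^{2x-(x^2-64)/8}\\
&\le\frac{Y_m}{c^2}\frac{e^{16}}{256}\int_0^\infty dw\,e^{-w^2/8}
\simeq5\times10^7 .
}
With $\Omega_\chi h^2=2.75\times10^8\,Y_\chi\,m_\chi/{\rm GeV}$, the density differs
from the thermal one, $\Omega_\chi^{th}$, by
\dis{
0\le\frac{\Omega_\chi}{\Omega_\chi^{th}}-1\le3\times10^{-4}
\left(\frac{100\gev}{m_\chi}\right)\left(\frac{\Omega_\chi^{th}h^2}{0.12}\right).
\label{excess}
}
The reheating temperature $\treh$ and the axino production rate do not enter this
bound.

By Eq.~(\ref{TD}), the condition (\ref{early}) is met for
\dis{
\my\gtrsim{}&125\tev\ \kappa^{-1/4}\left(\frac{m_\chi}{1\tev}\right)^{1/2}\\
&\times\left(\frac{f_a}{10^{11}\gev}\right)^{1/2}\left(\frac{\ma}{1\tev}\right)^{1/4}.
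\label{cond1}
}
By Eq.~(\ref{Tmin}), it is met for every axino mass well above the gaugino and
higgsino masses once
\dis{
\my\gtrsim300\tev\left(\frac{m_\chi}{1\tev}\,\frac{f_a}{10^{11}\gev}\right)^{2/3}.
\label{cond2}
}

As an example, consider the thermal higgsino, $|\mu|=1.1\tev$, with
$f_a=10^{11}\gev$, $\ma=4\tev$, $|M_1|=8\tev$ and $\tan\beta=2$. Without mixing,
$\td$ is below $10\gev$ even if the gluino channel is fully open, while
$T_{fr}\simeq44\gev$. Equation (\ref{OmegaOld}) then gives several times too much
dark matter, and Eq.~(\ref{early}) would need $\ma\gtrsim75\tev$. With mixing,
Eqs.~(\ref{eps}) and (\ref{kappa1}) give $\kappa\ge0.065$ for all phases. Then
$\my\ge400\tev$ restores the thermal density with the axino left at $4\tev$. This
is the order of scalar mass needed for the observed Higgs mass at such $\tan\beta$
\cite{Higgs}.

\section{Diluting the gravitinos}

An axino which dominates the universe increases the entropy by the factor
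\cite{CKLS}
\dis{
r\simeq\frac{4\,\ma Y_\axino}{3\,\td},
\label{r}
}
where $Y_\axino$ is now the yield before decay. Domination requires $r>1$. Using
$\Gamma\ge\Gamma_H$ and $g_*=80$,
\dis{
r\lesssim{}&\frac{0.8}{\sqrt\kappa}\left(\frac{Y_\axino}{0.002}\right)
\left(\frac{\ma}{1\tev}\right)^{3/2}\\
&\times\left(\frac{f_a}{10^{11}\gev}\right)\left(\frac{10\tev}{\my}\right)^2 .
\label{r1}
}
The gravitino problem was softened most in Ref.~\cite{CKLS} for $f_a=10^{10}\gev$
and an axino below the gluino mass. For $\ma=1\tev$ and $\kappa\simeq1$, that
mechanism requires $\my\lesssim3\tev$.

Raising the axino mass does not help much. From Eq.~(\ref{Gammau}), $r$ is at most
a constant times $u^{3/2}/\sqrt{1+u^4}$, which peaks at $u^4=3$ with the value
$3^{3/8}/2$. In the mass range where Eq.~(\ref{Gammau}) holds, and at fixed
$g_*=100$, we obtain
\dis{
r&\lesssim\frac{4\,m_*Y_\axino}{3\,T_{\rm min}}\\
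&\simeq0.54\left(\frac{Y_\axino}{0.002}\right)
\left(\frac{f_a}{10^{11}\gev}\right)\left(\frac{100\tev}{\my}\right)^{1/2}.
\label{rmax}
}
For $\my\ge100\tev$ and $f_a\le10^{12}\gev$, thermally produced axinos therefore
dilute other relics by at most a factor of about five.

There is also less need for dilution in this regime. If
$m_{3/2}\sim\my\gtrsim100\tev$, the gravitinos decay before nucleosynthesis. Their
yield is $Y_{3/2}\simeq2.3\times10^{-13}(\treh/10^9\gev)$ \cite{KKMY}, and they add
at most $0.06\,(m_\chi/1\tev)(\treh/10^9\gev)$ to $\Omega_\chi h^2$. When
Eq.~(\ref{cond1}) holds, the axino imposes no bound on $\treh$ beyond this familiar
one. The axion density and the dark radiation from saxion decay remain separate,
model-dependent constraints.

\section{Conclusion}

The heavy quarks which give the KSVZ axion its gluon coupling also mix the axino
with the bino, unless the trace ${\cal S}$ in Eq.~(\ref{mD}) vanishes. For
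higgsinos lighter than the axino, the mixing dominates the decay once $\my$ is
several times $\ma$. The neutralino density is then given by Eq.~(\ref{OmegaNew})
for late decay. Under Eq.~(\ref{cond1}) it is the thermal density, so a TeV axino
no longer calls for an enhanced annihilation cross section. The earlier results are
recovered for $\Gamma_H\ll\Gamma_0$. We have not computed the mixing for heavy
quarks without hypercharge, where Eqs.~(\ref{mD}) and (\ref{twoloop}) both vanish,
nor its effects on a stable axino.

\appendix*
\section{One-loop mixing and decay widths}

In this appendix we derive Eqs.~(\ref{mD}), (\ref{twoloop}) and
(\ref{eps})--(\ref{kappa2}), in the two-component conventions of
Ref.~\cite{Martin}.

Let $(\phi_i,\psi_i)$ be a heavy chiral multiplet, and let $\psi_i'$ be the fermion
with which $\psi_i$ forms a Dirac mass. The gauge interaction and Eq.~(\ref{W}) give
\dis{
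{\cal L}\supset{}&-M_i\psi_i\psi_i'-\sqrt2g'y_i\,\phi_i^*\psi_i\tilde B\\
&-h_i\,\phi_i\psi_i'\axino+{\rm h.c.},
}
with $h_i=\sqrt2q_iM_i/f_a$. The external momentum is negligible compared with
$M_i$, so we treat $\axino$ and $\tilde B$ as constant. Integrating out the fermions
at Euclidean momentum $k$ leaves
\dis{
{\cal L}\supset\frac{\sqrt2g'y_ih_iM_i}{k^2+M_i^2}\,|\phi_i|^2\,\axino\tilde B
+{\rm h.c.}
}
Closing the scalar line gives
\dis{
m_D&=-\frac{2g'}{f_a}\sum_iq_iy_iM_i^2\,I_i,\\
I_i&=\int\frac{d^4k}{(2\pi)^4}\frac{1}{(k^2+M_i^2)(k^2+M_i^2+m_i^2)} .
}
Here $16\pi^2I_i=\Delta(M_i)-\ell(m_i^2/M_i^2)$, where $\Delta$ is divergent and
independent of $m_i^2$, and $\ell(x)=(1+x)\ln(1+x)/x$. The term $\Delta$ cancels
between $Q_k$ and $\bar Q_k$, which have opposite hypercharges. Thus
\dis{
m_D=\frac{g'}{8\pi^2f_a}\sum_iq_iy_iM_i^2\,\ell(m_i^2/M_i^2).
\label{mDexact}
}
With $\ell(x)=1+x/2+O(x^2)$, the constant cancels in the same way, and
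Eq.~(\ref{mD}) follows. A bilinear soft term $B_kM_k\tilde Q_k\tilde{\bar Q}_k$ is
even under $Q_k\leftrightarrow\bar Q_k$ while the bino coupling is odd. It therefore
cannot generate the mixing by itself, and its corrections to Eq.~(\ref{mD}) are
suppressed by $1/M_k^2$.

The second derivation explains why $M_i$ drops out. The part of the soft masses odd
under $Q_k\leftrightarrow\bar Q_k$ can be written as $m_i^2=-q_i'D'$. Here $D'$ is
the auxiliary field of a background $U(1)'$ which leaves Eq.~(\ref{W}) invariant,
with field strength $W'_\alpha=\vartheta_\alpha D'$. The one-loop threshold
correction to the abelian gauge kinetic terms is
\dis{
{\cal L}=-\int\frac{d^2\vartheta}{32\pi^2}\sum_i\ln M_i(A)
\left(g'y_iW+q_i'W'\right)^2+{\rm h.c.},
\label{threshold}
}
where $\ln M_i(A)=\ln M_i+\sqrt2q_iA/f_a$ and
$W_\alpha=\tilde B_\alpha+\vartheta_\alpha D+\cdots$. The cross term linear in $A$ is
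the supersoft operator,
\dis{
{\cal L}=\frac{\sqrt2g'{\cal S}}{16\pi^2f_a}\int d^2\vartheta\,
A\,\vartheta^\alpha W_\alpha+{\rm h.c.}
}
Since $A\supset\sqrt2\,\vartheta\axino$, the integral contains
$-\axino\tilde B/\sqrt2$. This reproduces Eq.~(\ref{mD}), including its sign.

There is also a check against a known coupling. A background hypercharge $D$ term
gives $m_i^2=-g'y_iD$, so that ${\cal S}=-g'C_{aYY}D$. Equation (\ref{mD}) then
becomes
\dis{
{\cal L}=\frac{\alpha_YC_{aYY}}{4\pi f_a}\,D\,\axino\tilde B+{\rm h.c.}
\label{Dterm}
}
With $D=-g'\sum_jy_j|\phi_j|^2$, this is the standard axino--bino--scalar--scalar
interaction \cite{Strumia,Review}. The Higgs expectation value in $D$ gives only
$|{\cal S}|=C_{aYY}m_Z^2\sin^2\theta_W|\cos2\beta|$, which is negligible. A loop of
MSSM scalars is larger. With the renormalization scale at $M$, the leading logarithm
is $\langle|\phi_j|^2\rangle=-(m_j^2/8\pi^2)\ln(M/\tilde m)$. Hence
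$\langle D\rangle=(g'S_{\rm MSSM}/8\pi^2)\ln(M/\tilde m)$, which gives
Eq.~(\ref{twoloop}).

We turn to the widths. The mass matrix ${\cal M}$ of $(\axino,\tilde B)$ has diagonal
entries $\ma$, $M_1$ and off-diagonal entry $m_D$. To first order in $m_D$, the
eigenvector of ${\cal M}^\dagger{\cal M}$ with eigenvalue $\ma^2$ is $(1,\epsilon)$,
with $\epsilon$ as in Eq.~(\ref{eps}). We assume that $\ma$ and $|M_1|$ differ by
more than the bino width. The bound in Eq.~(\ref{eps}) is the triangle inequality
applied to the numerator.

In case (i), we substitute $\tilde B\to\epsilon\,\axino$ in
$-(g'/\sqrt2)(H_u^\dagger\tilde H_u-H_d^\dagger\tilde H_d)\tilde B$ and keep the light
doublet $H$. In four-component form the coupling to the Dirac higgsino $\Psi$ is
$\bar\Psi(b_LP_L+b_RP_R)\axino H+{\rm h.c.}$, where $|b_L|$ and $|b_R|$ equal
$g'|\epsilon|/\sqrt2$ times $\cos\beta$ and $\sin\beta$. For one isospin component,
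the spin sum of the squared amplitude is
\dis{
(|b_L|^2+|b_R|^2)(\ma^2+|\mu|^2)+4\,{\rm Re}(b_Lb_R^*)\,\ma|\mu| .
}
We multiply by $1/2$ for the spin average, by $(1-z^2)/16\pi\ma$ for phase space and
flux, and by four for the two isospin components and their conjugates. With
$\phi=\arg(b_Lb_R^*)$,
\dis{
\Gamma_H=\frac{g'^2|\epsilon|^2\ma}{16\pi}(1-z^2)
\left(1+z^2+2z\sin2\beta\cos\phi\right).
}
Inserting Eq.~(\ref{mD}) gives Eqs.~(\ref{GammaH}) and (\ref{kappa1}).

In case (ii), integrating out the higgsino gives the operator
$(\sin2\beta/4\mu)\,H^\dagger(g'\tilde B+g\sigma^a\tilde W^a)^2H$. After
$\tilde B\to\tilde B+\epsilon\,\axino$, with $|\epsilon|\simeq|m_D|/\ma$, it contains
\dis{
\axino\,H^\dagger\left(c_B\tilde B+c_W\sigma^a\tilde W^a\right)H,
}
where $(c_B,c_W)=(g',g)\,g'\epsilon\sin2\beta/2\mu$. This dominates the contact term
(\ref{Dterm}) for $\my^2\sin2\beta\gg|\mu|\ma$, which we assume. Consider any one of
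the four gauginos, with coefficient $c_j$. Setting one Higgs field to its expectation
value gives a Yukawa coupling $\sqrt2vc_j$ to one real scalar, which is the Higgs boson
or a Goldstone boson. The corresponding width is $|c_j|^2v^2\ma/8\pi$. The decay to two
scalars of invariant mass squared $p^2$ has the width
\dis{
\frac{2|c_j|^2}{2\ma}\int_0^{\ma^2}\frac{dp^2}{2\pi}
\frac{(\ma^2-p^2)^2}{(8\pi)^2\,\ma^2}=\frac{|c_j|^2\ma^3}{384\pi^3},
}
where the factor two is the isospin sum. Summing over the bino and the three winos
gives Eq.~(\ref{kappa2}).

\begin{thebibliography}{99}

\bibitem{CKLS}
K.-Y. Choi, J. E. Kim, H. M. Lee and O. Seto, Phys. Rev. D {\bf 77}, 123501 (2008)
[arXiv:0801.0491].

\bibitem{BLRS}
H. Baer, A. Lessa, S. Rajagopalan and W. Sreethawong, arXiv:1103.5413.

\bibitem{BLS}
H. Baer, A. Lessa and W. Sreethawong, arXiv:1110.2491.

\bibitem{BBL}
K. J. Bae, H. Baer and A. Lessa, arXiv:1301.7428;
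K. J. Bae, H. Baer, A. Lessa and H. Serce, arXiv:1502.07198.

\bibitem{FanReece}
J. Fan and M. Reece, arXiv:1307.4400.

\bibitem{Split}
N. Arkani-Hamed and S. Dimopoulos, hep-th/0405159;
G. F. Giudice and A. Romanino, hep-ph/0406088;
A. Arvanitaki, N. Craig, S. Dimopoulos and G. Villadoro, arXiv:1210.0555.

\bibitem{Higgs}
E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081.

\bibitem{KSVZ}
J. E. Kim, Phys. Rev. Lett. {\bf 43}, 103 (1979);
M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B {\bf 166}, 493 (1980).

\bibitem{BCI}
K. J. Bae, K. Choi and S. H. Im, arXiv:1106.2452.

\bibitem{HK}
T. Higaki and R. Kitano, arXiv:1104.0170.

\bibitem{Review}
K.-Y. Choi, J. E. Kim and L. Roszkowski, arXiv:1307.3330.

\bibitem{DFSZaxino}
K. J. Bae, E. J. Chun and S. H. Im, arXiv:1111.5962;
K. J. Bae, H. Baer and E. J. Chun, arXiv:1309.5365.

\bibitem{FNW}
P. J. Fox, A. E. Nelson and N. Weiner, hep-ph/0206096.

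\bibitem{BG}
K. Benakli and M. D. Goodsell, arXiv:0811.4409; arXiv:0909.0017.

\bibitem{Strip}
{\it Stripping a supermultiplet of all but one scalar: a microscopic view},
arXiv:1805.06494, Sec.~4.3.

\bibitem{CEH}
C. Cheung, G. Elor and L. J. Hall, arXiv:1104.0692.

\bibitem{ChunLukas}
E. J. Chun and A. Lukas, Phys. Lett. B {\bf 357}, 43 (1995).

\bibitem{CEHK}
C. Cheung, G. Elor, L. J. Hall and P. Kumar, arXiv:1010.0022.

\bibitem{KKMY}
M. Kawasaki, K. Kohri, T. Moroi and A. Yotsuyanagi, arXiv:0804.3745.

\bibitem{Martin}
S. P. Martin, hep-ph/9709356.

\bibitem{Strumia}
A. Strumia, arXiv:1003.5847.

\end{thebibliography}

\end{document}
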